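\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{A Short Proof of Finite-Time Vanishing of Vacuum and Large-Time Behavior for the Spherically Symmetric Degenerate Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei and Liang proved that the compressible Navier--Stokes equations with power-law Bresch--Desjardins viscosities, in two or three dimensions, have global radial weak solutions whose vacuum disappears in finite time. For regular positive data they obtained global classical solutions that tend to equilibrium. We give a short proof of these results in the whole space and in a ball, for the full range of exponents, including the range at and beyond $\gamma=6\alpha-3$. The time-uniform upper bound for the density follows from a truncated multiplier and one H\"older inequality, which treats low and high densities together. The approximate densities stay positive because the velocity cannot cross the explicit barriers $r$ and $-r^{1-N}$, suitably scaled.
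\end{abstract}

\section{Introduction and main results}

Let $N\in\{2,3\}$, and let $\Omega$ be $\R^N$ or the ball $B_R$. We study the system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla P=\dv(\mu\,\mathbb D\bu)+\nabla(\lambda\dv\bu)
\end{cases}
\end{equation}
for the density $\rho$ and the velocity $\bu$. Here $\mathbb D\bu$ is the symmetric part of $\nabla\bu$, and
\begin{equation}\label{laws}
P=\rho^\gamma,\qquad \mu=\rho^\alpha,\qquad \lambda=(\alpha-1)\rho^\alpha .
\end{equation}
Data and solutions are radial: $\rho=\rho(r,t)$ and $\bu=u(r,t)x/r$, with $r=|x|$. We impose $(\rho,\rho\bu)|_{t=0}=(\rho_0,\mathbf m_0)$ and
\begin{equation}\label{bc}
(\rho,\bu)\to(1,0)\ \text{at infinity if }\Omega=\R^N,\qquad
\rho\bu|_{\partial\Omega}=0\ \text{if }\Omega=B_R .
\end{equation}

The relation $\lambda=\rho\mu'-\mu$ yields the entropy estimate of Bresch--Desjardins \cite{BD}. Using it, Mellet--Vasseur \cite{MV} proved compactness of weak solutions, Guo--Jiu--Xin \cite{GJX} constructed radial ones, and Li--Xin \cite{LX} and Vasseur--Yu \cite{VY} dispensed with symmetry. That vacuum disappears in finite time was discovered in one dimension by Li--Li--Xin \cite{LLX}. Huang--Meng--Zhang \cite{HMZ} proved it in a ball for some exponents. Large radial classical solutions are studied in \cite{HMZ,Lei,CZZ}. The three theorems below are due to Lei--Liang \cite{LL}, and our purpose is to simplify their proof.

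Later work has enlarged the range of $\alpha$ for regular data with positive density; see Huang--Li \cite{HL}, K.~Li \cite{KL}, Li--Wu \cite{LW}, Huang--Meng \cite{HM} and Fan--Huang--Lei \cite{FHL}. For Theorems \ref{th1} and \ref{th2}, which allow rough data with vacuum, we know of no proof other than that of \cite{LL}.

We write $n=N-1$ and $\|\cdot\|_p$ for the $L^p$ norm. For $\alpha>n/N$, let $\mathcal P_N(\alpha)$ be the supremum of all $p\ge2$ such that
\begin{equation}\label{disc}
n(\alpha-1)^2p^2<4\alpha\bigl(1+n(\alpha-1)\bigr)(p-1).
\end{equation}
This inequality holds for $2\le p<\mathcal P_N(\alpha)$, and solving the quadratic gives the formulas for $\mathcal P_N$ in \cite{LL}. We assume throughout that
\begin{equation}\label{range}
\begin{cases}
\alpha>\frac12,\quad \gamma>1&\text{if }N=2,\\
7-2\sqrt{10}<\alpha<7+2\sqrt{10},\quad 1<\gamma\le6\alpha-3+\eta_0&\text{if }N=3,
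\end{cases}
\end{equation}
where $\eta_0$ is specified in each theorem. The conditions on $\alpha$ say that $\alpha>n/N$ and $\mathcal P_N(\alpha)>N$.

\begin{definition}\label{def}
A pair $(\rho,\bu)$ is a global weak solution if $0\le\rho\in C(\overline\Omega\times[0,\infty))$, $\rho(\cdot,0)=\rho_0$, and the following hold on every interval $(0,T)$. First,
\begin{gather}
\rho-1\in L^\infty_t(L^2\cap L^\infty),\quad
\nabla\rho^{\alpha-\frac12},\ \sqrt\rho\,\bu\in L^\infty_tL^2,\quad
\nabla\rho^{\frac{\gamma+\alpha-1}2}\in L^2_tL^2,\notag\\
\mathbb G:=\nabla\bigl(\rho^{\alpha-\frac12}\sqrt\rho\,\bu\bigr)
-\tfrac{2\alpha}{2\alpha-1}\sqrt\rho\,\bu\otimes\nabla\rho^{\alpha-\frac12}\in L^2_tL^2.\label{G}
\end{gather}
The tensor $\mathbb G$ stands for $\rho^\alpha\nabla\bu$. Second, with
$\mathbb T=\rho\bu\otimes\bu+\rho^\gamma\mathbb I-\mathbb G-(\alpha-1)(\operatorname{tr}\mathbb G)\mathbb I$,
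\begin{align}
\int_\Omega\rho_0\psi(0)+\int_0^T\!\!\int_\Omega(\rho\psi_t+\rho\bu\cdot\nabla\psi)&=0,\label{wmass}\\
\int_\Omega\mathbf m_0\cdot\phi(0)+\int_0^T\!\!\int_\Omega(\rho\bu\cdot\phi_t+\mathbb T:\nabla\phi)&=0\label{wmom}
\end{align}
for all $\psi\in C_c^\infty(\overline\Omega\times[0,T])$ and $\phi\in C_c^\infty(\Omega\times[0,T];\R^N)$ that vanish at $t=T$.
\end{definition}

As in \cite{LL}, the condition $\rho\bu|_{\partial B_R}=0$ is expressed by letting $\psi$ be nonzero on the boundary. We ask slightly more than \cite{LL}, where $\mathbb G$ need only lie in a negative Sobolev space.

\begin{theorem}\label{th1}
Let $N<s_1\le p_1<\mathcal P_N(\alpha)$ and $\alpha-1+1/s_1>0$. Let the radial data satisfy $0\le\rho_0\in L^\infty$, $\rho_0\not\equiv0$, $\mathbf m_0=0$ a.e.\ on $\{\rho_0=0\}$, and
\[
\rho_0-1,\ \nabla\rho_0^{\alpha-\frac12}\in L^2,\qquad
\nabla\rho_0^{\alpha-1+\frac1{s_1}}\in L^{s_1},\qquad
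\frac{|\mathbf m_0|^2}{\rho_0},\ \frac{|\mathbf m_0|^{p_1}}{\rho_0^{p_1-1}}\in L^1,
\]
where the quotients are zero on $\{\rho_0=0\}$. There is $\eta_0\in(0,1]$, depending only on $s_1,\alpha,\Omega$ and the data, such that \eqref{ns}--\eqref{bc} has a global radial weak solution whenever \eqref{range} holds and
\begin{equation}\label{low}
\gamma>\frac{\alpha+1}2-\frac1N .
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
For the solution constructed in Theorem \ref{th1}, there are $T_0,\rho_->0$ such that $\rho\ge\rho_-$ on $\overline\Omega\times[T_0,\infty)$.
\end{theorem}

We call radial data $(\rho_0,\bu_0)$ on a domain \emph{regular} if $\inf\rho_0>0$, $\rho_0-1\in H^3$, $\bu_0\in H^3\cap H^1_0$, and the value of $\bu_t|_{t=0}$ given by \eqref{ns} lies in $H^1_0$. A \emph{classical solution} on $[0,T]$ is one with $\inf\rho>0$, $\bu=0$ on the boundary, and
\begin{equation}\label{class}
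\begin{gathered}
\rho-1\in C_tH^3,\quad\rho_t\in C_tH^2,\quad \bu\in C_tH^3\cap L^2_tH^4,\quad \bu_t\in C_tH^1\cap L^2_tH^2,\\
\bu_{tt},\ \sqrt t\,\nabla\bu_{tt}\in L^2_tL^2,\qquad
\sqrt t\,(\nabla^4\bu,\nabla^2\bu_t,\bu_{tt})\in L^\infty_tL^2 .
\end{gathered}
\end{equation}

\begin{theorem}\label{th3}
Let $\alpha\le1$ and let the data be regular. There is $\eta_0\in(0,1]$, depending only on $\alpha,\Omega$ and the data, such that under \eqref{range} the problem \eqref{ns}--\eqref{bc} has a unique global classical solution. It is radial, and $C^{-1}\le\rho\le C$ for all time, with $C$ depending only on $\alpha,\gamma,\Omega,\inf\rho_0,\|\rho_0-1\|_{H^3}$ and $\|\bu_0\|_{H^2}$. Moreover, there is $s\in(N,4]$ such that, for $2\le q<s$ and $2<p<\infty$,
\begin{equation}\label{decay}
\|\rho-\bar\rho\|_p+\|\nabla\rho\|_q+\|\rho_t\|_2+\|\nabla\bu\|_{H^1}+\|\bu_t\|_2\to0\qquad(t\to\infty).
\end{equation}
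Here $\bar\rho=1$ in $\R^N$. In $B_R$, $\bar\rho$ is the mean of $\rho_0$, and these norms and $\|\bu\|_{H^2}$ decay exponentially.
\end{theorem}

\begin{remark}
The condition $\bu_t|_{t=0}\in H^1_0$ is automatic in $\R^N$. For the ball it is not listed in \cite{LL}, but the conclusion $\bu_t\in C_tH^1$ forces it.
\end{remark}

Let us explain what is borrowed and what is simpler. As in \cite{HMZ,Lei,LL}, we estimate a moment of order $s>N$ of the velocity $u$ and the effective velocity $w$. From \cite{LL} we take the monotonicity that compares their two pressure terms, the use of the dissipation as a Gr\"onwall weight through Poincar\'e's inequality, the far-field bound for $u$, the critical interpolation inequality, and the variables in which the data are smoothed. Annuli are used as in \cite{GJX}, and the convergence of $\sqrt\rho\,\bu$ follows the idea of \cite{MV}. All these steps are carried out below. There are three simplifications.

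\begin{enumerate}
\item Our multiplier vanishes for $|u|\le1$. The pressure term can then be integrated by parts with no spatial cutoff, and the single inequality \eqref{holder} covers low and high densities in both dimensions. This removes the weighted radial estimates and the distinction between $\gamma<\alpha$ and $\gamma\ge\alpha$. A different truncation, by the Mach number, is used in \cite{HM} for $\alpha\le1$ in a ball.

\item We add the same viscosity $\ep\rho$ for every $\alpha$. On an annulus, $u$ then stays between multiples of $-r^{1-N}$ and $r$, which bounds $\nabla\log\rho$. This replaces the four choices of artificial viscosity, the further moment estimates and the four Lagrangian or quoted lower bounds in \cite{LL}. The comparison method is not ours: it is applied to regular radial flows in \cite{HL,KL,LW,HM}. In particular, a linear upper barrier occurs in \cite{HL}, and the constant lower barrier that we use for Theorem \ref{th3} occurs in \cite[Lemma 3.2]{HM}.

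\item One equicontinuity lemma gives the compactness of the densities and bounds the number of unit time intervals on which they can be small. Theorem \ref{th2} follows at once.
\end{enumerate}

Section 2 lists the standard tools. Sections 3--5 contain the a priori estimates, and Section 6 gives global approximate solutions and their compactness. The theorems are proved in Sections 7 and 8, and the data are smoothed in Section 9.

\section{Preliminaries}

The only result on \eqref{ns} that we quote is the classical local theory away from vacuum, on which \cite{LL} also relies. See \cite{MN,Va}, and \cite{CK} for the time-weighted bounds. Versions for radial flows are recorded in \cite[Lemmas 2.1 and 2.2]{Lei} and \cite[Lemma 2.1]{HM}.

\begin{lemma}\label{local}
Let the domain be $\R^N$, or a ball or bounded annulus centered at $0$. Let $P=\rho^\gamma$ and $\mu,\lambda\in C^\infty(0,\infty)$, with $\mu>0$ and $\mu+N\lambda>0$. For regular data, \eqref{ns} has a unique classical solution on some interval $[0,T]$, and this solution is radial. The time $T>0$ depends on the data only through a positive lower bound for $\rho_0$ and an upper bound for $\|(\rho_0-1,\bu_0)\|_{H^3}$.
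\end{lemma}

By Sobolev embedding, $\bu$ and $\nabla\rho$ are continuous and vanish at infinity uniformly on $[0,T]$. Also, $\nabla^2\bu$ and $\bu_t$ are continuous for $t>0$.

\begin{lemma}\label{ineq}
Let $0<\ell<L$.

(i) Let $p=6$ if $N=3$, and let $1\le p<\infty$ if $N=2$. For radial $f\in H^1(B_L)$ and $r_*\in[\ell,L]$,
\[
\|f-f(r_*)\|_{L^p(B_L)}\le C(p,\ell,L)\|\nabla f\|_{L^2(B_L)}.
\]

(ii) Let $N=3<s$ and $1\le p<\infty$. For $f\in W^{1,s}(B_L)$ with $\|f\|_p\le C_0$,
\[
\|f\|_\infty^{s+p(s-3)/3}\le C(p,s,L,C_0)\bigl(1+\|\nabla f\|_s^s\bigr).
\]
\end{lemma}

\begin{proof}
In (i) we may assume that $f$ has mean zero. Then $\|f\|_p\le C\|f\|_{H^1}\le C\|\nabla f\|_2$, and the one-dimensional embedding on $(\ell,L)$ gives $|f(r_*)|\le C\|f\|_{H^1}$. Part (ii) is the Gagliardo--Nirenberg inequality \cite{Ni}.
\end{proof}

\section{The approximate system and the basic estimates}

Fix $s$ such that
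\begin{equation}\label{s}
N<s\le4,\quad s<\mathcal P_N(\alpha),\quad \kappa:=\alpha-1+\tfrac1s>0,\quad 2\gamma-\alpha-1+\tfrac2s\ge0 .
\end{equation}
For Theorem \ref{th1} we also take $s\le s_1$. Any $s$ close to $N$ will do by \eqref{low}, which is automatic for $\alpha\le1$. If $N=3$ and $\gamma\ge6\alpha-3$, then $2\gamma-\alpha-1\ge11\alpha-7>0$. In that range we choose $s$ independently of $\gamma$.

We consider \eqref{ns} on a domain $A$, with $\bu|_{\partial A}=0$ and
\[
\mu=\rho^\alpha+\ep\rho,\qquad \lambda=(\alpha-1)\rho^\alpha=\rho\mu'-\mu ,
\]
in two settings.
\begin{itemize}
\item[(A)] $0<\ep\le1$ and $A=\{a<|x|<b\}$, where $0<a\le\min\{1,b/2\}$. If $\Omega=B_R$, then $b=R$. If $\Omega=\R^N$, then $b$ is finite and exceeds the constant $L$ of Lemma \ref{anchor}.
\item[(B)] $\ep=0$, $\alpha\le1$ and $A=\Omega$. Here we put $a=0$, and $b=R$ or $b=\infty$.
\end{itemize}
Setting (B) is needed only for Theorem \ref{th3}. In (A), we extend $\bu$ by zero and $\rho$ by its boundary values to the components of $\Omega\setminus A$. Integrals and norms are over $A$ unless another set is indicated.

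Let $(\rho,\bu)$ be a classical solution on every compact subinterval of $[0,T)$. Put
\[
w=u+\frac{\mu(\rho)_r}{\rho},\qquad k=\frac{P'(\rho)}{\mu'(\rho)}>0,\qquad \sigma=\frac{\lambda'(\rho)}{\mu'(\rho)} .
\]
Then $P_r=k\rho(w-u)$. Since $\sigma$ lies between $0$ and $\alpha-1$, we have $1+N\sigma>0$. For radial fields,
\[
\mathbb D\bu=\nabla\bu,\qquad \dv\bu=u_r+nu/r,\qquad |\nabla\bu|^2=u_r^2+nu^2/r^2 .
\]
The radial viscous force is $(\rho\mu'\dv\bu)_r-n\mu_ru/r$. Differentiating $\mu_t+u\mu_r+\rho\mu'\dv\bu=0$ in $r$ shows that this force equals $-\rho(\partial_t+u\partial_r)(w-u)$. The momentum equation therefore takes the two forms
\begin{align}
w_t+uw_r&=-k(w-u),\label{eqw}\\
u_t&=\mu'(\dv\bu)_r+(w-u)(u_r+\sigma\dv\bu)-uu_r-k(w-u).\label{equ}
\end{align}

Let $\mathbb S=\mu\nabla\bu+\lambda(\dv\bu)\mathbb I$. With $X=u_r$ and $Z=u/r$,
\begin{align*}
\mathbb S:\nabla(|u|^{p-2}\bu)={}&\rho^\alpha|u|^{p-2}\bigl[\alpha(p-1)X^2+np(\alpha-1)XZ+n(1+n(\alpha-1))Z^2\bigr]\\
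&+\ep\rho|u|^{p-2}\bigl[(p-1)X^2+nZ^2\bigr].
\end{align*}
Condition \eqref{disc} says that the first bracket is positive definite. Hence
\begin{equation}\label{coer}
\mathbb S:\nabla(|u|^{p-2}\bu)\ge c\mu|u|^{p-2}|\nabla\bu|^2\qquad\text{for }p=2\text{ and }p=s .
\end{equation}

Unless stated otherwise, constants depend only on $\Omega,\alpha,\gamma,s$, on an upper bound for
\begin{equation}\label{size}
\|\rho_0-1\|_{L^2\cap L^\infty}+\int\rho_0\bigl(u_0^2+w_0^2+|u_0|^s+|w_0|^s\bigr),
\end{equation}
and, if $\Omega=B_R$, on a positive lower bound for $\int\rho_0$. They do not depend on $T$, $\ep$ or the choice of annulus.

Set $\beta=(\gamma+\alpha-1)/2$ and $K(\rho)=(\rho^\gamma-1-\gamma(\rho-1))/(\gamma-1)$, and define
\[
E=\int\Bigl(\tfrac12\rho(u^2+w^2)+2K(\rho)\Bigr),\qquad
D=\int\bigl(\mu|\nabla\bu|^2+|\nabla\rho^\beta|^2\bigr).
\]

\begin{lemma}\label{energy}
We have $E'+cD\le0$, and
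\[
\sup_{t<T}\bigl(E+\|\nabla\rho^{\alpha-\frac12}\|_2^2\bigr)+\int_0^TD\,dt\le C .
\]
\end{lemma}

\begin{proof}
The continuity equation gives $\frac d{dt}\int K=\int P_ru$. Testing the momentum equation with $\bu$, and \eqref{eqw} with $\rho w$, we find
\[
E'=-\int\mathbb S:\nabla\bu-\int P_r(w-u).
\]
Now use \eqref{coer}, together with $P_r(w-u)\ge c|\nabla\rho^\beta|^2$ and $|\nabla\rho^{\alpha-1/2}|^2\le C\rho(w-u)^2$.
\end{proof}

\begin{lemma}\label{anchor}
There are constants $0<\ell<L$ and $0<c_0\le\frac12$, with $L=R$ if $\Omega=B_R$, such that the following holds at every time. We have $c_0\le\rho\le1/c_0$ for $L<r<b$, and also at some radius $r_*\in[\max\{a,\ell\},L]$. With $\rho_*=\rho(r_*,t)$ and $p$ as in Lemma \ref{ineq}(i),
\begin{equation}\label{basic}
\|\rho^{\alpha-\frac12}\|_{L^p(B_L)}\le C_p,\qquad
\|\rho^\beta-\rho_*^\beta\|_{L^6(B_L)}^2\le CD,\qquad
u^2\le CD\ \text{ for }L<r<b .
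\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega=\R^N$. For $2\le r\le b$, Lemma \ref{energy} gives
\[
\int_{r-1}^r\bigl(K(\rho)+|\partial_r\rho^{\alpha-\frac12}|^2\bigr)\,dr'\le C(r-1)^{-n}.
\]
For large $r$, therefore, $\rho$ is close to $1$ somewhere in $[r-1,r]$, and $\rho^{\alpha-1/2}$ has small oscillation on that interval. So $\frac12\le\rho\le2$ for $r\ge L$, with some constant $L\ge2$. Take $\ell=1$ and $r_*=L$.

Let $\Omega=B_R$. The mass is conserved and $\int\rho^\gamma\le C$. Hence $A\cap B_\ell$ carries at most half of the mass for a small constant $\ell\le R/2$. The mean of $\rho$ over $A\setminus B_\ell$ then lies between two positive constants, and it is attained at some $r_*$.

The first two bounds in \eqref{basic} follow from Lemma \ref{ineq}(i). The third concerns only $\Omega=\R^N$, where it follows from
\begin{equation}\label{sup}
u(r)^2\le2\int_r^b|uu_r|\,dr'\le\int_r^b|\nabla\bu|^2r'\,dr'
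\end{equation}
and $\rho\ge c_0$.
\end{proof}

\section{A time-uniform upper bound for the density}

\begin{lemma}\label{upper}
There is a constant $\eta_0\in(0,1]$, independent of $\gamma$, such that under \eqref{range},
\begin{equation}\label{main}
\sup_{t<T}\Bigl(\int\rho(|u|^s+|w|^s)+\|\nabla\rho^\kappa\|_s+\|\rho\|_\infty\Bigr)\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
g(z)=(|z|^{s-2}-1)_+\,z,\qquad F(z)=\int_0^zg,\qquad Y=1+\int\rho\bigl(F(u)+F(w)\bigr).
\]
We have $0\le F(z)\le|z|^s\le C(F(z)+z^2)$ and $|\nabla\rho^\kappa|^s\le C\rho|w-u|^s$. Thus $Y(0)\le C$ and
\begin{equation}\label{Y}
\int\rho(|u|^s+|w|^s)+\|\nabla\rho^\kappa\|_s^s\le CY .
\end{equation}
By Morrey's inequality and Lemma \ref{anchor}, it suffices to bound $Y$.

\emph{Step 1. The differential inequality.}
The function $g$ is locally Lipschitz and nondecreasing, and $P_r$ has the sign of $w-u$. Hence $P_rg(w)\ge P_rg(u)$. Test the momentum equation with $\mathbf g=g(u)x/r$, and \eqref{eqw} with $\rho g(w)$. This gives
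\[
Y'+\int\mathbb S:\nabla\mathbf g=-\int P_r\bigl(g(u)+g(w)\bigr)\le-2\int P_rg(u)=2\int P\dv\mathbf g .
\]
The field $\mathbf g$ equals $|u|^{s-2}\bu-\bu$ where $|u|>1$, and it vanishes elsewhere. Where $|u|>1$, \eqref{coer} yields
\[
\mathbb S:\nabla\mathbf g\ge c\rho^\alpha|u|^{s-2}|\nabla\bu|^2-C\mu|\nabla\bu|^2,
\]
while $|\dv\mathbf g|\le C|u|^{s-2}|\nabla\bu|$. By Young's inequality,
\begin{equation}\label{Yp}
Y'\le CD+C\int_{\{|u|>1\}}\rho^{2\gamma-\alpha}|u|^{s-2}.
\end{equation}

\emph{Step 2. The pressure integral.}
Let $S=\{\rho<c_0/2\}\cup\{\rho>2/c_0\}$, a subset of $\overline{B_L}$. Since $s\le4$, the part of the integral outside $S$ is at most
\[
C\int_{B_L\setminus S}u^2+C\int_{\{r>L\}}u^4\le CD .
\]
For the first term we used $|u|\le L|\nabla\bu|$. For the second we used \eqref{basic} and $\int\rho u^2\le C$.

On $S$ we have $(1+\rho)^\beta\le C|\rho^\beta-\rho_*^\beta|$. The last condition in \eqref{s} then gives
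\[
\rho^{2\gamma-\alpha}|u|^{s-2}\le C(\rho|u|^s)^{1-\frac2s}\,|\rho^\beta-\rho_*^\beta|^2\,(1+\rho)^\nu,
\qquad \nu=\gamma-2\alpha+\tfrac2s .
\]
Define $q$ by $1/q=2/s-1/3$. H\"older's inequality and \eqref{basic} yield
\begin{equation}\label{holder}
\int_S\rho^{2\gamma-\alpha}|u|^{s-2}\le C\,Y^{1-\frac2s}\,D\,\|(1+\rho)^\nu\|_{L^q(B_L)} .
\end{equation}

\emph{Step 3. Closing the estimate.}
If $N=2$, the last norm is bounded by \eqref{basic}. So $Y'\le CDY$, and Lemma \ref{energy} bounds $Y$.

If $N=3$, then \eqref{basic} gives $\int_{B_L}\rho^{6\alpha-3}\le C$. Apply Lemma \ref{ineq}(ii) with $f=\rho^\kappa$ and $p=(6\alpha-3)/\kappa$. By \eqref{Y},
\[
\|1+\rho\|_\infty^\theta\le CY,\qquad \theta:=\kappa s+(2\alpha-1)(s-3)=(3\alpha-2)(s-2)>0 .
\]
Put $\eta=(\gamma-6\alpha+3)_+$. The identity
\[
\nu=\frac{6\alpha-3}q+\frac{2\theta}s+(\gamma-6\alpha+3)
\]
shows that the last norm in \eqref{holder} is at most $CY^{2/s+\eta/\theta}$. Therefore
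\[
(\log Y)'\le C_1DY^{\eta/\theta}.
\]
If $\eta=0$, we are done.

Otherwise $\gamma$ lies in the compact interval $[6\alpha-3,6\alpha-2]\subset(1,\infty)$. On this interval $s$ is fixed and all the preceding constants are uniform. So there is $C_2$, independent of $\gamma$, with
\[
1+\log Y(0)+2C_1\int_0^TD\,dt\le C_2 .
\]
Take $\eta_0=\min\{1,\theta/(2C_2)\}$. As long as $\log Y\le C_2$, we have $Y^{\eta/\theta}\le e^{1/2}<2$, and hence $\log Y\le C_2-1$. By continuity this bound holds on all of $[0,T)$.
\end{proof}

From now on, \eqref{range} is assumed with this $\eta_0$.

\begin{lemma}\label{count}
The density has a modulus of continuity on $\overline\Omega\times[0,T)$ that is independent of $T$, $\ep$ and the annulus. Moreover, there is a constant $J$ such that $\rho\ge c_0/2$ on $\overline\Omega\times[i,i+1]$ for all but at most $J$ of the integers $0\le i<T-1$.
\end{lemma}

\begin{proof}
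By \eqref{main} and Morrey's inequality, $\rho^\kappa$ is bounded and uniformly H\"older continuous in $x$. Thus $\rho$ has a uniform spatial modulus $\omega$. Given $x\in\overline A$ and a small $\delta>0$, choose a ball of radius $\delta$ in $A$ whose closure contains $x$. Let $\chi$ be the standard mollifier supported in that ball. Then
\[
\Bigl|\frac d{dt}\int\rho\chi\Bigr|=\Bigl|\int\rho\bu\cdot\nabla\chi\Bigr|\le C_\delta ,
\]
so $|\rho(x,t)-\rho(x,t')|\le2\omega(2\delta)+C_\delta|t-t'|$. This proves the first assertion.

Suppose that $\rho<c_0/2$ at a point of $\overline\Omega\times[i,i+1]$. That point has $|x|\le L$. By the first assertion, $\rho<3c_0/4$ on a subset of $B_L$ of measure at least $c$, throughout a subinterval of $[i,i+1]$ of length at least $c$. Since $\rho_*\ge c_0$, the second bound in \eqref{basic} gives $\int_i^{i+1}D\,dt\ge c'>0$. Lemma \ref{energy} limits the number of such $i$.
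\end{proof}

\section{A positive lower bound for the density}

\begin{lemma}\label{lower}
Suppose that $\|u\|_\infty+\|w\|_\infty<M_0$ at a time $t_0$, where $M_0\ge1$. Then $\rho\ge\delta>0$ for $t\in[t_0,t_0+1]\cap[0,T)$. The constant $\delta$ may depend on $M_0$, and in (A) on $\ep,a,b$, but it does not depend on $t_0$ or $T$.
\end{lemma}

\begin{proof}
We have $\mu'\ge\ep$ in (A), and $\mu'=\alpha\rho^{\alpha-1}\ge c$ in (B). So $1/\mu'$ and $k$ are bounded, by \eqref{main}. Since
\[
(\log\rho)_r=(w-u)/\mu' ,
\]
it suffices by Lemma \ref{anchor} to bound $u$ and $w$ for $r\le L$.

\emph{Setting (A).} Let $M=M_0e^{\Lambda(t-t_0)}$, where $\Lambda>(1+(b/a)^n)\sup k$. We claim that
\begin{equation}\label{barA}
|w|<M,\qquad -M(b/r)^n<u<Mr/a .
\end{equation}
Otherwise, consider the first time at which \eqref{barA} fails. Up to that time,
\begin{equation}\label{force}
k|w-u|<M' .
\end{equation}
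Integrating \eqref{eqw} along particle paths shows that $|w|<M$ still holds. Hence $u$ touches a barrier, and it does so at an interior point because $u=0$ on $\partial A$.

At a contact with the upper barrier,
\[
u\ge M>w,\qquad u_r=u/r>0,\qquad \dv\bu=Nu_r,\qquad(\dv\bu)_r\le0 .
\]
As $1+N\sigma>0$, the first three terms on the right of \eqref{equ} are nonpositive. So $u_t<M'$, whereas a first contact requires $u_t\ge M'r/a\ge M'$.

At a contact with the lower barrier,
\[
u\le-M<w,\qquad u_r=-nu/r>0,\qquad\dv\bu=0,\qquad(\dv\bu)_r\ge0 .
\]
The same three terms are now nonnegative. So $u_t>-M'$, whereas a first contact requires $u_t\le-M'(b/r)^n\le-M'$. This proves \eqref{barA}.

\emph{Setting (B).} Here $\sigma=\alpha-1\le0$. Put $m=n(1-\alpha)/\alpha\in[0,1)$, so that
\[
u_r+\sigma\dv\bu=\alpha(u_r-mu/r).
\]
Define $M$ by $M'=\Lambda(1+\sqrt D)M$ and $M(t_0)=M_0$. By Lemma \ref{energy}, $M\le M_0e^{C\Lambda}$ for $t\le t_0+1$. We claim that, for large $\Lambda=\Lambda(M_0)$,
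\[
|w|<M,\qquad -M<u<M_0+Mr^m .
\]
Up to a first failure, $|w-u|\le CM$ for $r\le L$, and $|w-u|\le C(1+\sqrt D)M$ everywhere by \eqref{basic}. Thus \eqref{force} holds for large $\Lambda$, and $|w|<M$ persists. Since $u$ vanishes at $r=0$ and at $r=b\le\infty$, it touches a barrier at some $0<r<b$.

At a lower contact, $u_r=0$, $w>u$ and $(\dv\bu)_r\ge0$. So \eqref{equ} gives $u_t>-M'$, which is impossible. At an upper contact,
\[
uu_r\ge0,\qquad u_r-mu/r=-mM_0/r,\qquad(\dv\bu)_r\le-(1-m)(m+n)Mr^{m-2}.
\]
Therefore
\[
M'r^m\le u_t\le-cMr^{m-2}+CM_0|w-u|(1+1/r).
\]
Since $m-2<-1$, the right side is negative for $r\le r_0$, if $r_0=r_0(M_0)\le L$ is small. For $r>r_0$ it is at most $CM_0(1+1/r_0)M'/\Lambda$, which is less than $M'r_0^m$ for large $\Lambda$. Both cases are contradictory.
\end{proof}

\section{Global smooth solutions and compactness}

\subsection{Global smooth solutions}

With both density bounds available, the remaining estimates are the usual parabolic ones; compare \cite[Section 8]{LL}. Put $h=\|\bu_t\|_2^2+D$.

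\begin{lemma}\label{reg}
Suppose that $\rho\ge\delta>0$ on $[0,T)$. Then
\begin{equation}\label{H2}
\sup_{t<T}\bigl(h+\|\bu\|_{H^2}+\|w\|_\infty\bigr)+\int_0^T\bigl(h+\|\nabla\bu_t\|_2^2\bigr)\,dt\le C .
\end{equation}
Here $C$ may also depend on $\delta,A,\|\bu_0\|_{H^2}$ and $\|w_0\|_\infty$, but not on $T$. If $T<\infty$, then $\|(\rho-1,\bu)\|_{H^3}$ is bounded on $[0,T)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{energy} and \ref{upper}, $\rho-1$, $\bu$ and $\nabla\rho$ are bounded in $L^2\cap L^s$, and $D$ is comparable to $\|\nabla\bu\|_2^2+\|\nabla\rho\|_2^2$. Since $\nabla\dv\bu=\Delta\bu$,
\begin{equation}\label{heat}
\bu_t-\mu'\Delta\bu=\mathbf f:=-\bu\cdot\nabla\bu+\rho^{-1}\bigl(\nabla\mu\cdot\nabla\bu+\nabla\lambda\,\dv\bu-\nabla P\bigr).
\end{equation}
Let $\hat s=2s/(s-2)$. As $s>N$, interpolation and the elliptic $H^2$ estimate give, for every $\tau>0$,
\[
\|\mathbf f\|_2\le C\|\nabla\bu\|_{\hat s}+C\sqrt D\le\tau\|\Delta\bu\|_2+C_\tau\sqrt D .
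\]
Hence $\|\nabla\bu\|_{H^1}^2\le Ch$. Next, $\|\bu\|_\infty^2\le Ch$, by Sobolev's inequality if $N=3$ and by \eqref{sup} if $N=2$. With the continuity equation, we obtain
\begin{equation}\label{ell}
\|\nabla\bu\|_{H^1}^2+\|\rho_t\|_{L^2\cap L^s}^2\le Ch .
\end{equation}
Testing \eqref{heat} with $\bu_t/\mu'$ gives
\begin{equation}\label{first}
\frac d{dt}\|\nabla\bu\|_2^2+c\|\bu_t\|_2^2\le CD .
\end{equation}
So $D$, $\|\bu\|_{H^1}$ and $\int_0^Th\,dt$ are bounded.

Now differentiate the momentum equation in time and test with $\bu_t$. Then $\frac d{dt}\int\rho|\bu_t|^2+c\|\nabla\bu_t\|_2^2$ is at most
\[
C\int\Bigl[(|\rho_t|+|\nabla\bu|)|\bu_t|^2+|\rho_t||\bu||\nabla\bu||\bu_t|+|\rho_t||\nabla\bu||\nabla\bu_t|+|\rho_t||\nabla\bu_t|\Bigr].
\]
Apply H\"older's inequality to the four terms with exponents $(s,2,\hat s)$, $(2,6,6,6)$, $(s,\hat s,2)$ and $(2,2)$. By \eqref{ell}, the sum is at most $C(h+\sqrt h)\|\bu_t\|_{H^1}$. Thus
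\begin{equation}\label{second}
\frac d{dt}\int\rho|\bu_t|^2+c\|\nabla\bu_t\|_2^2\le Ch(1+h).
\end{equation}
Since $h\le C(1+\int\rho|\bu_t|^2)$ and $\int_0^T h\,dt\le C$, Gr\"onwall's inequality gives all of \eqref{H2} except the bound for $w$. That bound follows from \eqref{eqw} and $k>0$, which imply $|w|\le\max\{\|w_0\|_\infty,\sup|u|\}$.

Let $T<\infty$. The field $\bw=wx/r$ satisfies
\begin{equation}\label{vecw}
\bw_t+\bu\cdot\nabla\bw=-k(\rho)(\bw-\bu),\qquad \nabla\rho=\frac{\rho}{\mu'(\rho)}(\bw-\bu).
\end{equation}
In particular, $\nabla\rho$ is bounded. We obtain in turn the following bounds on $(0,T)$.
\begin{enumerate}
\item We have $\mathbf f,\bu_t\in L^2_tL^6$. So $\bu\in L^2_tW^{2,6}$ by \eqref{heat}, and $\nabla\bu\in L^2_tL^\infty$. The $H^1$ transport estimate for \eqref{vecw} gives $\bw\in L^\infty_tH^1$, hence $\rho-1\in L^\infty_tH^2$.
\item Now $\mathbf f\in L^2_tH^1$, so $\bu\in L^2_tH^3$. Since $H^2$ is an algebra, \eqref{vecw} gives
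\[
\tfrac d{dt}\|\bw\|_{H^2}^2\le C(1+\|\bu\|_{H^3})(1+\|\bw\|_{H^2}^2).
\]
Hence $\rho-1\in L^\infty_tH^3$ and $\rho_t\in L^\infty_tH^1\cap L^2_tH^2$.
\item It follows that $\bu_{tt}-\mu'\Delta\bu_t=\mathbf f_t+\mu''\rho_t\Delta\bu\in L^2_tL^2$. Testing with $\bu_{tt}/\mu'$ gives $\bu_t\in L^\infty_tH^1$. By the previous step $\mathbf f\in L^\infty_tH^1$, so \eqref{heat} yields $\bu\in L^\infty_tH^3$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{global}
In settings (A) and (B), the classical solution with regular data is global.
\end{lemma}

\begin{proof}
Suppose that its maximal time $T$ is finite. Lemma \ref{lower}, applied at some $t_0>T-1$, bounds $\rho$ away from zero on $[0,T)$. Lemma \ref{reg} then bounds the $H^3$ norm, and Lemma \ref{local} continues the solution past $T$.
\end{proof}

\subsection{Compactness}

Under the hypotheses of Theorem \ref{th1}, Lemma \ref{data} supplies numbers $\ep_j\to0$, annuli $A_j$ and regular data for which the constants of Sections 3 and 4 are uniform. Let $(\rho_j,\bu_j)$ be the corresponding global solutions in setting (A), extended to $\Omega$.

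\begin{lemma}\label{compact}
There is a radial pair $(\rho,\bu)$ such that, along a subsequence, $\rho_j\to\rho$ uniformly and $\sqrt{\rho_j}\,\bu_j\to\sqrt\rho\,\bu$ in $L^2$ on each bounded subset of $\overline\Omega\times[0,\infty)$.
\end{lemma}

\begin{proof}
The densities converge by Lemma \ref{count} and the Arzel\`a--Ascoli theorem. Cover the open set $\{\rho>0,\ x\in\Omega\setminus\{0\},\ t>0\}$ by countably many cylinders compactly contained in it. On each cylinder, for large $j$, the equations hold and $\rho_j$ is bounded away from zero. There $\rho_j\bu_j$ is bounded in $L^2_tW^{1,1}$, and its time derivative is the divergence of a tensor bounded in $L^2_tL^1$. The Aubin--Lions lemma \cite{Si} makes $\rho_j\bu_j$ precompact in $L^2_tL^1$. A diagonal subsequence of $\bu_j$ therefore converges a.e.\ on $\{\rho>0\}$. Call the limit $\bu$, and put $\bu=0$ elsewhere.

By \eqref{main}, $\sqrt{\rho_j}\,\bu_j$ is bounded in $L^\infty_tL^s$, with $s>2$. Vitali's theorem gives the convergence on bounded subsets of $\{\rho>0\}$. On a bounded subset $Q$ of $\{\rho=0\}$,
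\[
\iint_Q\rho_j|\bu_j|^2\le\Bigl(\iint_Q\rho_j|\bu_j|^s\Bigr)^{2/s}\Bigl(\iint_Q\rho_j\Bigr)^{1-2/s}\to0 .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $(\rho,\bu)$ be the limit in Lemma \ref{compact}. Then $\rho(\cdot,0)=\rho_0$. The bounds in the first line of Definition \ref{def} follow from Lemmas \ref{energy} and \ref{upper} by lower semicontinuity, since $(\rho_j-1)^2\le CK(\rho_j)$.

The tensors $\rho_j^\alpha\nabla\bu_j$ are bounded in $L^2_tL^2$ and are given by the formula in \eqref{G}. In that formula, $\rho_j$ and $\sqrt{\rho_j}\,\bu_j$ converge strongly and $\nabla\rho_j^{\alpha-1/2}$ converges weakly. Hence $\rho_j^\alpha\nabla\bu_j\rightharpoonup\mathbb G$ in $L^2_tL^2$. The artificial stress $\ep_j\rho_j\nabla\bu_j$ is $O(\sqrt{\ep_j})$ in $L^2_tL^2$.

We can now pass to the limit in the equations on $A_j$. Since $\bu_j=0$ on $\partial A_j$, we obtain \eqref{wmass} for every $\psi$. We obtain \eqref{wmom} for every $\phi$ that vanishes near $x=0$.

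To remove this restriction, note that $\mathbf m_0$ and $\rho\bu$ are odd in $x$, while $\mathbb T$ is even. The even part of $\phi$ thus contributes nothing to \eqref{wmom}. If $\phi$ is odd, then $|\phi|\le C|x|$. Take a smooth $\chi$ that equals $0$ near the origin and $1$ outside $B_1$. The fields $\chi(x/\delta)\phi$ and their first derivatives are uniformly bounded, and they converge a.e.\ to those of $\phi$ as $\delta\to0$. Dominated convergence gives \eqref{wmom}.

Finally, if $\Omega=\R^N$, then $\rho-1$ and $\bu$ are radial and lie in $H^1(\{|x|>L\})$ for a.e.\ $t$. So they tend to zero at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that $\rho<c_0/2$ somewhere in each of $J+1$ slabs $\overline\Omega\times[i,i+1]$. By pointwise convergence, the same is true of $\rho_j$ for large $j$, contrary to Lemma \ref{count}. There are therefore at most $J$ such slabs. Take $\rho_-=c_0/2$, and take $T_0$ after the last of them.
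\end{proof}

\section{Proof of Theorem \ref{th3}}

We work in setting (B). Lemmas \ref{local} and \ref{global} give a unique global classical solution, and Lemma \ref{upper} bounds its density from above.

\emph{The uniform lower bound.}
Suppose that $\rho\ge\delta$ up to an integer time $i$, where $\delta\le c_0/2$. Lemma \ref{reg} bounds $u$ and $w$ at time $i$. Lemma \ref{lower} then gives $\rho\ge\Phi(\delta)$ up to time $i+1$, where $\Phi(\delta)\in(0,\delta]$ does not depend on $i$. By Lemma \ref{count}, the bound $\rho\ge\delta$ itself persists up to time $i+1$, except for at most $J$ values of $i$. Hence $\rho$ is bounded below for all time by the $J$-th iterate of $\Phi$ at $\min\{\inf\rho_0,c_0/2\}$. This number depends only on the quantities listed in the theorem.

Lemma \ref{reg} now applies with $T=\infty$. In particular, $h$ is bounded and integrable, and the right side of \eqref{second} is at most $Ch$.

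\emph{Decay in $\R^N$.}
The continuity equation and \eqref{ell} give
\[
\frac d{dt}\|\nabla\rho\|_2^2\le C\bigl(\|\nabla\rho\|_s\|\nabla\bu\|_{\hat s}+\|\nabla^2\bu\|_2\bigr)\|\nabla\rho\|_2\le Ch .
\]
The function $h_1=\int(\rho|\bu_t|^2+|\nabla\bu|^2+|\nabla\rho|^2)$ is comparable to $h$. By the last inequality, \eqref{first} and \eqref{second}, it satisfies $h_1'\le Ch_1$. Hence
\[
h_1(t)\le C\int_{t-1}^th_1\,dt'\to0 .
\]
Now \eqref{decay} follows from \eqref{ell} and interpolation. Indeed, $\nabla\rho$ is bounded in $L^s$, $\rho-1$ is bounded in $L^2\cap L^\infty$, and $\|\rho-1\|_4\le C\|\nabla\rho\|_2^{N/4}$.

\emph{Decay in $B_R$.}
Let $\tilde E=E-2|B_R|K(\bar\rho)$. By conservation of mass and Taylor's formula, $\int(K(\rho)-K(\bar\rho))$ is comparable to $\|\rho-\bar\rho\|_2^2$. With Poincar\'e's inequality, this gives $c\|\nabla\rho\|_2^2\le\tilde E\le CD$. So, for positive constants $\Lambda_1$ and $\Lambda_2$, the function
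\[
h_2=\int\rho|\bu_t|^2+\Lambda_1\|\nabla\bu\|_2^2+\Lambda_2\tilde E
\]
is comparable to $h$. Choose first $\Lambda_1$ and then $\Lambda_2$ large. Then \eqref{second}, \eqref{first} and Lemma \ref{energy} give $h_2'\le-ch_2$. Thus $h$ decays exponentially. By \eqref{ell}, Poincar\'e's inequality and interpolation, so do all the norms in the theorem. \qed

\section{Appendix: Approximation of the initial data}

\begin{lemma}\label{data}
Let $(\rho_0,\mathbf m_0)$ be as in Theorem \ref{th1}. There are positive numbers $\ep_j\to0$, annuli $A_j=\{a_j<|x|<b_j\}$, and radial pairs $(\rho_{0j},\bu_{0j})$ on $\Omega$ with the following properties.
\begin{enumerate}
\item $a_j\to0$. If $\Omega=B_R$, then $b_j=R$; otherwise $b_j\to\infty$.
\item The data $(\rho_{0j},\bu_{0j})$ are regular on $A_j$, and \eqref{size} is bounded uniformly in $j$.
\item $\rho_{0j}\to\rho_0$ uniformly and $\rho_{0j}\bu_{0j}\to\mathbf m_0$ in $L^2$. In particular, $\int_{A_j}\rho_{0j}\to\int_\Omega\rho_0>0$ if $\Omega=B_R$.
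\end{enumerate}
\end{lemma}

\begin{proof}
On $\{\rho_0>0\}$, let $\bu_0=\mathbf m_0/\rho_0$ and $\mathbf v=\rho_0^{-1/s_1}\nabla\rho_0^{\alpha-1+1/s_1}$. Put both equal to zero elsewhere. By the chain rule, $\nabla\rho_0^{\alpha-1+1/p}$ is a positive constant times $\rho_0^{1/p}\mathbf v$ for $2\le p\le s_1$.

Let $\mathbf z$ be $\bu_0$ or $\mathbf v$. Since $2<s\le s_1\le p_1$, the hypotheses give $\int_\Omega\rho_0(|\mathbf z|^2+|\mathbf z|^s)<\infty$. The set $\{\rho_0<\frac12\}$ has finite measure, so $\rho_0^{1/s}\mathbf z\in L^2\cap L^s$. Thus $\zeta=\rho_0^\kappa$ and $\mathbf U=\rho_0^{1/s}\bu_0$ satisfy
\[
\zeta-1\in H^1\cap W^{1,s},\qquad\mathbf U\in L^2\cap L^s .
\]

Choose radial $\mathbf U_j\in C_c^\infty(\Omega\setminus\{0\})$ that converge to $\mathbf U$ in $L^2\cap L^s$. To approximate $\zeta$, start from $(1-\delta)\zeta+\delta$ and freeze it for $r\le\delta$ at its value at $r=\delta$. In the ball, freeze it likewise for $r\ge R-\delta$. In $\R^N$, cut off its difference from $1$ at $r\sim1/\delta$. Then mollify at a sufficiently small scale. As $\delta\to0$, this produces smooth positive radial functions $\zeta_j$ with $\zeta_j-\zeta\to0$ in $H^1\cap W^{1,s}$, and hence uniformly. Each $\zeta_j$ is constant near the origin, and constant near $\partial B_R$ or equal to $1$ for large $r$.

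Put $\rho_{0j}=\zeta_j^{1/\kappa}$ and $\bu_{0j}=\rho_{0j}^{-1/s}\mathbf U_j$. Property 3 follows. Choose $a_j,b_j$ as in property 1 so that $\rho_{0j}$ is locally constant and $\bu_{0j}=0$ near $\partial A_j$. The data are then regular on $A_j$. Finally,
\[
\rho_{0j}^{1/s}\bw_{0j}=\mathbf U_j+\frac\alpha\kappa\nabla\zeta_j+\ep_j\rho_{0j}^{1/s-1}\nabla\rho_{0j}.
\]
Take $0<\ep_j\le1/j$ so small that the last term has norm at most $1$ in $L^2\cap L^s$. Since $|\rho_{0j}-1|\le C|\zeta_j-1|$ and $\rho_{0j}\le C\rho_{0j}^{2/s}$, the quantity \eqref{size} is bounded.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, Comm. Math. Phys. 238 (2003), 211--223.

\bibitem{CZZ} G.-Q. G. Chen, J. Zhang, S. Zhu, Global regular solutions of the compressible Navier--Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, arXiv:2605.17121.

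\bibitem{CK} Y. Cho, H. Kim, On classical solutions of the compressible Navier--Stokes equations with nonnegative initial densities, Manuscripta Math. 120 (2006), 91--129.

\bibitem{FHL} J. Fan, X. Huang, M. Lei, Global regularity for 3D compressible Navier--Stokes equations with arbitrarily large radial data: removing the upper bound on the BD viscosity exponent, arXiv:2612.38985.

\bibitem{GJX} Z. Guo, Q. Jiu, Z. Xin, Spherically symmetric isentropic compressible flows with density-dependent viscosity coefficients, SIAM J. Math. Anal. 39 (2008), 1402--1427.

\bibitem{HL} X. Huang, B. Li, Global regularity for 3D large spherically symmetric degenerate compressible Navier--Stokes equations with superlinear BD viscosity and far-field vacuum, arXiv:2610.32062.

\bibitem{HM} X. Huang, W. Meng, Global classical solutions for arbitrarily large radial data of the compressible Navier--Stokes equations with optimal Bresch--Desjardins viscosities, arXiv:2612.21301.

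\bibitem{HMZ} X. Huang, W. Meng, X. Zhang, On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier--Stokes equations subject to the BD entropy condition under spherical symmetry, arXiv:2512.15029.

\bibitem{Lei} Q. Lei, Global well-posedness of classical solutions to the multi-dimensional degenerate compressible Navier--Stokes equations with large spherically symmetric initial data, arXiv:2604.18306.

\bibitem{LL} Q. Lei, Z. Liang, Finite-time vanishing of vacuum and large-time behavior of the multi-dimensional degenerate compressible Navier--Stokes equations with large spherically symmetric initial data, arXiv:2609.37860.

\bibitem{LLX} H.-L. Li, J. Li, Z. Xin, Vanishing of vacuum states and blow-up phenomena of the compressible Navier--Stokes equations, Comm. Math. Phys. 281 (2008), 401--444.

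\bibitem{LX} J. Li, Z. Xin, Global existence of weak solutions to the barotropic compressible Navier--Stokes flows with degenerate viscosities, arXiv:1504.06826.

\bibitem{KL} K. Li, Global strong solutions and large-time behavior for radial compressible Navier--Stokes flow with density-dependent viscosities on a disk and in the plane, arXiv:2611.27108.

\bibitem{LW} Li, Wu, A sharp viscosity threshold for three-dimensional radial compressible flow with $H^3$ data, arXiv:2612.27118.

\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{MV} A. Mellet, A. Vasseur, On the barotropic compressible Navier--Stokes equations, Comm. Partial Differential Equations 32 (2007), 431--452.

\bibitem{Ni} L. Nirenberg, On elliptic partial differential equations, Ann. Scuola Norm. Sup. Pisa 13 (1959), 115--162.

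\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Va} A. Valli, An existence theorem for compressible viscous fluids, Ann. Mat. Pura Appl. 130 (1982), 197--213.

\bibitem{VY} A. Vasseur, C. Yu, Existence of global weak solutions for 3D degenerate compressible Navier--Stokes equations, Invent. Math. 206 (2016), 935--974.

\end{thebibliography}
\end{document}
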